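\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\per}{\mathrm{per}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Pro}{\mathcal P}
\newcommand{\Ch}{\mathcal C_h^L}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ind}{ind}
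\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Global bifurcation of capillary-gravity water waves with arbitrary vorticity: a short proof via the tangent angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the global bifurcation theorem of Wahlén and Weber for periodic capillary-gravity waves with arbitrary vorticity, which may overhang and contain stagnation points. With the tangent angle of the surface as unknown, a single integration turns the problem into a compact fixed point equation on a whole Banach space. The change of index follows from a rank-one factorisation, and the a priori bounds from the maximum principle and Koebe's distortion inequality. The proof also sharpens the theorem: two of its five alternatives can be deleted, and its restriction on the Hölder exponent disappears.
\end{abstract}

\section{Introduction}
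In this paper we give a short proof of the global bifurcation theorem of Wahlén and Weber \cite[Thm.~6.2]{WW21} for two-dimensional periodic capillary-gravity waves over a flat bed. That theorem continues a line of work on large rotational waves which includes \cite{ConsStr04,CSV16}, and it admits general vorticity, stagnation points and overhanging profiles at the same time. It states that a simple root of the dispersion relation gives rise to a continuum of waves which (i) is unbounded, (ii) returns to the laminar flows, (iii) approaches a singular surface, (iv) reaches a self-intersecting surface, or (v) reaches a surface touching the bed. In (i), the unbounded quantity is the bifurcation parameter, the surface elevation in $C^{0,\delta}$ for all $\delta>6/7$, or the vorticity in $L^p$ for all $p>1$.

Our proof uses no result of \cite{WW21}, and it gives more. Alternatives (iii) and (v) can be deleted, (i) holds with all $\delta>0$ and $p\ge1$, the vorticity function need only be of class $C^1$ instead of $C^{2,1}_{\mathrm{loc}}$, and a change of sign can replace transversality. From \cite{WW21} we keep the conformal map $H$ from a strip onto the fluid domain (see also \cite{CV11}), the choice of parameter, the treatment of the interior equation, and the elimination of the Bernoulli constant by averaging. The argument changes in four places.

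First, our unknown is the tangent angle of the surface. In \cite{WW21}, as in \cite{deBoeck14} for constant vorticity, the unknown is the elevation. Bernoulli's equation must then be solved for the highest derivative by a function-theoretic argument, and the resulting operator is shown to be compact only where $|H'|$ is bounded away from zero. For the angle, the equation is already solved for the highest derivative and $H'$ cannot vanish. Thus we need no Babenko-type equation, no exhaustion of the domain of the operator, and no existence or boundary regularity theory for conformal maps. This variable goes back to Levi-Civita \cite{LeviCivita25} and is standard for irrotational capillary-gravity waves \cite{OkamotoShoji94}; in \cite{ASW16} the angle is combined with Rabinowitz' theorem. For rotational flows, $\log H'$ serves in \cite{WW24} to derive an equation for the elevation of pure gravity waves. Closest to our formulation is that of Zhang, Zhang and Zhu \cite{ZZZ26}, who take $\log|H'|$ as unknown for rotating drops with an affine vorticity law.

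Second, we neither determine the range of the linearisation nor differentiate it with respect to the parameter. We compute the kernel as in \cite{WW21}, with the good unknown of Alinhac \cite{Alinhac89} and Lannes \cite{Lannes05}. The familiar device of a rank-one perturbation then shows that the Leray--Schauder index changes together with the sign of the dispersion function.

Third, the chain of Schauder, interpolation and Young inequalities behind the exponent $6/7$ is replaced by a bound for the Bernoulli constant and one application of the maximum principle. The same plan, in which the Hölder condition is used only at a maximum point of $|H'|$, gives every positive exponent for drops in \cite{ZZZ26}. Our bound for the Bernoulli constant comes from the classical fact that the mean pressure on the bed balances the weight of the fluid; see, for example, \cite{CLH23}.

Fourth, we bound $|H'|$ from below by means of Koebe's inequality. Degeneration of the conformal map, which is left as a possible outcome in \cite{WW21,WW24} and, through a chord--arc constant, in \cite{ZZZ26}, therefore needs no separate treatment. The argument plays a finite total curvature against a rate of growth, as is often done for Liouville's equation \cite{ChenLi91}.

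The plan is as follows. Section \ref{sec:Preliminaries} introduces the problem and the fixed point equation, and Section \ref{sec:Reformulation} relates the two. The index is computed in Section \ref{sec:Local}, and the a priori bounds are proved in Section \ref{sec:Bounds}. In Section \ref{sec:Global} we state and prove the main result, Theorem \ref{thm:Global}.

\section{Statement of the problem and preliminaries}\label{sec:Preliminaries}
We fix a period $L>0$, a conformal mean depth $h>0$, constants of gravity $g>0$ and surface tension $\sigma>0$, an exponent $\alpha\in(0,1)$, and a vorticity function
\[\gamma\in C^1(\R),\qquad\|\gamma'\|_\infty<\infty.\]
Put $\nu\coloneqq2\pi/L$, $z=x+iy$ and $\Omega_h\coloneqq\R\times(-h,0)$. The lines $y=0$ and $y=-h$ are called the \emph{top} and the \emph{bottom}. On function spaces, the indices $\per$, $\ev$, $\od$ and $0$ stand for $L$-periodic, even, odd and of mean zero, always with respect to $x$. One period cell of a periodic domain $\Omega$ is denoted by $\Omega^*$, and Lebesgue and Sobolev norms are taken over such a cell. We write $\langle f\rangle$ for the mean of $f$ over a period, taken along the top unless stated otherwise, and $\Pro f\coloneqq f-\langle f\rangle$.

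The water wave problem asks for a periodic domain $\Omega$ between the real axis and a simple curve $S$, a periodic stream function $\Psi$, and constants $Q$ and $m$ such that
\begin{subequations}\label{eq:Euler}
\begin{align}
\Delta\Psi&=-\gamma(\Psi)&&\text{in }\Omega,\\
\tfrac12|\nabla\Psi|^2-\sigma\kappa+g(y-h)&=Q&&\text{on }S,\\
\Psi&=0&&\text{on }S,\\
\Psi&=-m&&\text{on }\R\times\{0\}.
\end{align}
\end{subequations}
The curvature $\kappa$ is the derivative of the tangent angle with respect to arc length, $S$ being traversed from left to right.

We use two linear operators. For a real function $f=\sum_{k\ne0}\hat f_ke^{ik\nu x}$ let
\[Ef(z)\coloneqq-i\sum_{k\ne0}\hat f_k\,\frac{e^{ik\nu(z+ih)}}{\sinh(k\nu h)}.\]
This function is periodic and holomorphic in the doubled strip $\Omega_{2h}$, real on $y=-h$, and of mean zero on every horizontal line. On the top it equals $\Ch f+if$, where $\Ch$ is the Fourier multiplier with symbol $-i\coth(k\nu h)$. By Privalov's theorem (cf.\ \cite[Lem.~2.1]{CV11}),
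\begin{equation}\label{eq:Privalov}
E\colon C^{j,\delta}_{0,\per}(\R)\to C^{j,\delta}_\per(\overline{\Omega_{2h}})\quad\text{is bounded for }j=0,1,2,\ldots\text{ and }0<\delta<1.
\end{equation}
Next, $\Delta^{-1}$ is the inverse of the Laplacian on periodic functions in $\Omega_h$ with zero boundary values. It is symmetric, and bounded from $C^{0,\alpha}$ to $C^{2,\alpha}$ and from $L^q$ to $W^{2,q}$ for $1<q<\infty$ \cite[Chs.~6 and 9]{GT}. By Sobolev's embedding, it is therefore bounded as a map
\begin{equation}\label{eq:elliptic}
L^\infty\to C^{1,\alpha},\qquad L^4\to C^{1,1/2},\qquad L^1\to L^4,
\end{equation}
the last bound being dual to $L^{4/3}\to L^\infty$. The second has the local version \cite[Thm.~9.13]{GT}
\begin{equation}\label{eq:elliptic_local}
\|\phi_y(\cdot,-h)\|_\infty\le c\big(\|f\|_{L^4(\{y<-h/2\})}+\|\phi\|_{L^4}\big),\qquad\phi=\Delta^{-1}f.
\end{equation}

We now describe solutions in the variables of \cite{WW21}. For $\lambda\in\R$, the laminar flow $\psi^\lambda(y)$ and its flux $m(\lambda)$ are defined by
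\[\psi^\lambda_{yy}=-\gamma(\psi^\lambda),\qquad\psi^\lambda(0)=0,\qquad\psi^\lambda_y(0)=\lambda,\qquad m(\lambda)\coloneqq-\psi^\lambda(-h).\]
As $\gamma$ is Lipschitz continuous, $\psi^\lambda\in C^2([-h,0])$ exists and depends continuously on $\lambda$. Let
\[X\coloneqq C^{1,\alpha}_{0,\per,\ev}(\R)\times\big\{\phi\in C^{0,\alpha}_{\per,\ev}(\overline{\Omega_h})\cap H^1_\per(\Omega_h):\phi=0\text{ on }\partial\Omega_h\big\}.\]
With $(\lambda,w,\phi)\in\R\times X$ we associate
\begin{equation}\label{eq:H_of_w}
H\coloneqq z+ih+Ew,\qquad\Omega_w\coloneqq H(\Omega_h),\qquad\psi\coloneqq\psi^\lambda+\phi.
\end{equation}
We call $(\lambda,w,\phi)$ a \emph{wave} if $w$ and $\phi$ are of class $C^{2,\alpha}$, $w>-h$, the map $H$ is injective with $H'\ne0$ on $\overline{\Omega_h}$, and $\Psi\coloneqq\psi\circ H^{-1}$ solves \eqref{eq:Euler} in $\Omega_w$ with $m=m(\lambda)$ and some $Q$. The waves $(\lambda,0,0)$ are called \emph{trivial}.

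Our own unknown is $\xi=(\theta,\phi)$ in the Banach space
\[Y\coloneqq C^{0,\alpha}_{\per,\od}(\R)\times\big\{\phi\in C^1_{\per,\ev}(\overline{\Omega_h}):\phi=0\text{ on }\partial\Omega_h\big\}.\]
Given $\theta$, we define $H$, $K$ and $w$ by
\begin{equation}\label{eq:H_of_theta}
H'=\frac{e^{E\theta}}{\langle e^{E\theta}\rangle},\qquad H(-ih)=0,\qquad K\coloneqq|H'|,\qquad w\coloneqq\Imag H(\cdot,0)-h.
\end{equation}
A periodic holomorphic function has the same mean on all horizontal lines, and $e^{E\theta}>0$ on the bottom. Hence the denominator is positive and $\langle H'\rangle=1$. It follows that $H-z-ih$ is periodic and real on the bottom. Since $\theta$ is odd, $H(-\bar z)=-\overline{H(z)}$, so that $w$ is even and $H-z-ih$ has mean zero. Therefore $\langle w\rangle=0$, and \eqref{eq:H_of_theta} is consistent with \eqref{eq:H_of_w}. We write $J(\lambda,\theta,\phi)\coloneqq(\lambda,w,\phi)$.

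On the top we have $H'=Ke^{i\theta}$. So $\theta$ is the tangent angle, $\kappa=\theta'/K$, and \eqref{eq:Euler} becomes
\begin{subequations}\label{eq:flat}
\begin{align}
\sigma\theta'&=\frac{\psi_y^2}{2K}+(gw-Q)K&&\text{on the top},\label{eq:Bernoulli}\\
\Delta\psi&=-\gamma(\psi)K^2&&\text{in }\Omega_h.\label{eq:Poisson}
\end{align}
\end{subequations}
Denote the right-hand side of \eqref{eq:Bernoulli} by $\sigma R$, where we take
\begin{equation}\label{eq:Q}
Q\coloneqq\frac1{\langle K\rangle}\Big\langle\frac{\psi_y^2}{2K}+gwK\Big\rangle.
\end{equation}
Then $R$ is even with mean zero, and we arrive at the fixed point equation
\begin{equation}\label{eq:fixed}
\xi=\M(\lambda,\xi)\coloneqq\Big(\int_0^xR,\ \Delta^{-1}\big(\gamma(\psi^\lambda)-\gamma(\psi)K^2\big)\Big).
\end{equation}
The map $\M$ is defined on all of $\R\times Y$, and $\M(\lambda,0)=0$.

\section{On the reformulation}\label{sec:Reformulation}
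Two properties of \eqref{eq:fixed} are needed: the operator is compact, and solutions with a simple surface are waves.

\begin{lemma}\label{lma:compact}
The map $\M\colon\R\times Y\to Y$ is continuous, takes bounded sets to relatively compact sets, and has a continuous partial Fréchet derivative $\M_\xi$. The map $J\colon\R\times Y\to\R\times X$ is continuous.
\end{lemma}
\begin{proof}
By \eqref{eq:Privalov}, the functions $H'$, $K$ and $1/K$ depend smoothly on $\theta$ as elements of the Banach algebra $C^{0,\alpha}_\per(\overline{\Omega_h})$. In particular, $J$ is continuous. Moreover, $|\log K|\le2\|E\theta\|_\infty$. Hence $R$ and $\gamma(\psi^\lambda)-\gamma(\psi)K^2$, measured in the supremum norm, are bounded on bounded sets, and they and their $\xi$-derivatives are continuous in $(\lambda,\xi)$. Integration and $\Delta^{-1}$ carry them into $C^1$ and $C^{1,\alpha}$, which embed compactly in $C^{0,\alpha}$ and $C^1$, respectively.
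\end{proof}

\begin{lemma}\label{lma:waves}
The set $\U\coloneqq\{(\lambda,\xi)\in\R\times Y:H\text{ is injective on the top}\}$ is open. For $(\lambda,\xi)\in\U$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $H$ is injective on $\Omega_{2h}$ and on $\overline{\Omega_h}$, and $w>-h$.
\item If $(\lambda,\xi)$ solves \eqref{eq:fixed}, then $\theta$ is of class $C^{1,\alpha}$ and $J(\lambda,\xi)$ is a wave, which is trivial only if $\xi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_n\to\theta$ and $H_n(x_n)=H_n(\tilde x_n)$ with $\tilde x_n\ne x_n\in[0,L]$. Since $H_n-z\to H-z$ in $C^1_\per$, a subsequence of $(x_n,\tilde x_n)$ converges to some $(x,\tilde x)$ with $H(x)=H(\tilde x)$. Here $x\ne\tilde x$, for otherwise the difference quotients would give $H'(x)=0$. So the complement of $\U$ is closed.

(i) This is the classical Darboux--Picard argument. The function $e^{i\nu H}$ is holomorphic on the cylinder $\Omega_{2h}/L\Z$ and maps each boundary circle bijectively onto a $C^1$ Jordan curve with winding number $1$ about the origin. About a point on neither curve, each of them has winding number $0$ or $1$. By the argument principle, such a point has at most one preimage. As $e^{i\nu H}$ is open and the curves are nowhere dense, $e^{i\nu H}$ is injective on the cylinder. Since $H(z+L)=H(z)+L$, the map $H$ is injective on $\Omega_{2h}$. Being open, it cannot take any of its boundary values inside $\Omega_{2h}$. Thus $H$ is injective on $\overline{\Omega_h}$. The bottom is mapped onto $\R$, so $w+h$ has no zero, and it is positive because its mean is $h$.

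(ii) By \eqref{eq:elliptic} we have $\phi\in C^{1,\alpha}$. This gives in turn $R\in C^{0,\alpha}$, $\theta\in C^{1,\alpha}$ and $H\in C^{2,\alpha}$, while the Schauder estimate gives $\phi\in C^{2,\alpha}$. So \eqref{eq:flat} holds classically, and by (i) it can be transported to $\Omega_w$, where it reads \eqref{eq:Euler}. Finally, $w=0$ implies $H'=1$ and hence $\theta=0$.
\end{proof}

\begin{remark}\label{rem:comparison}
Every wave arises in this way. Indeed, its $H'$ is positive on the bottom and so has a periodic logarithm which is real there. The imaginary part $\theta$ of this logarithm on the top is odd, and $\log H'-E\theta$ is a real constant. This gives \eqref{eq:H_of_theta}, hence \eqref{eq:flat} and \eqref{eq:fixed}. Furthermore, the imaginary part of $H''=H'\,E(\theta')=H'\,ER$ on the top is
\[w''=(1+\Ch w')R+w'\Ch R.\]
Together with \eqref{eq:Poisson}, this is the equation $F=0$ of \cite{WW21}. Our waves are therefore solutions in the sense of that paper.
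\end{remark}

\section{Local bifurcation}\label{sec:Local}
We first recall the dispersion relation. The problem
\[\beta_{yy}+(\gamma'(\psi^\lambda)+\mu)\beta=0,\qquad\beta(-h)=0,\qquad\beta(0)=1\]
is solvable exactly when $\mu$ is not a Dirichlet eigenvalue of $-\partial_y^2-\gamma'(\psi^\lambda)$ on $[-h,0]$. This is an open condition, and the solution $\beta^{\mu,\lambda}$ is then unique and continuous in $\lambda$. We set
\[d(\mu,\lambda)\coloneqq\beta_y^{\mu,\lambda}(0)+\sigma\lambda^{-2}\mu+\lambda^{-1}\gamma(0)-\lambda^{-2}g,\]
with $d\coloneqq\infty$ at the Dirichlet eigenvalues. Our assumptions on $\lambda_0\ne0$ are:
\begin{enumerate}[label=(A\arabic*)]
\item $0$ is not a Dirichlet eigenvalue of $-\partial_y^2-\gamma'(\psi^{\lambda_0})$ on $[-h,0]$;
\item $d(-(k\nu)^2,\lambda_0)=0$ for exactly one positive integer $k=k_0$;
\item near $\lambda_0$, the function $d(-(k_0\nu)^2,\cdot)$ is positive on one side of $\lambda_0$ and negative on the other.
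\end{enumerate}
In this section we assume (A1)--(A3), take $\lambda$ close to $\lambda_0$, and write
\[\LL(\lambda)\coloneqq\Id-\M_\xi(\lambda,0),\qquad l\coloneqq k_0\nu,\qquad\eta\coloneqq(\sin lx,0)\in Y.\]

\subsection{The derivative and the good unknown}
Let $\xi=(\theta,\phi)$ now denote a direction in $Y$. At a trivial solution, the variation of $H'$ is $E\theta$. So the variation $v$ of $\Imag H$ is harmonic, vanishes on the bottom, and satisfies $v_x=\theta$ and $\langle v\rangle=0$ on the top. The variation of $K$ is $\Real E\theta=v_y$. Since $K=1$, $w=0$ and $Q=\lambda^2/2$ at the trivial solution,
\[\M_\xi(\lambda,0)\xi=\Big(\frac1\sigma\int_0^x\Pro\big(\lambda\phi_y-\lambda^2v_y+gv\big)\big|_{y=0},\ -\Delta^{-1}\big(\gamma'(\psi^\lambda)\phi+2\gamma(\psi^\lambda)v_y\big)\Big).\]
This operator is compact. The good unknown $u\coloneqq\phi-\psi_y^\lambda v$ vanishes on the bottom, and on the top
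\[u=-\lambda v,\qquad u_y=\phi_y-\lambda v_y+\gamma(0)v.\]
In particular, $\langle u\rangle=0$ and the linear map $\xi\mapsto u$ is injective. Also, $(\Delta+\gamma'(\psi^\lambda))(\psi_y^\lambda v)=-2\gamma(\psi^\lambda)v_y$. For $t\in\R$, the equation $\LL(\lambda)\xi=t\eta$ is therefore equivalent to
\begin{subequations}\label{eq:linear}
\begin{align}
\Delta u+\gamma'(\psi^\lambda)u&=0&&\text{in }\Omega_h,\label{eq:linear_in}\\
\Pro u_y+\sigma\lambda^{-2}u_{xx}+\big(\lambda^{-1}\gamma(0)-\lambda^{-2}g\big)u&=-\sigma l\lambda^{-1}t\cos lx&&\text{on the top},\label{eq:linear_top}
\end{align}
\end{subequations}
with second derivatives taken in the sense of distributions.

\begin{lemma}\label{lma:kernel}
There is $\xi_\lambda\in Y$ with first component $\sin lx$ such that
\[\LL(\lambda)\xi_\lambda=s(\lambda)\eta,\qquad s(\lambda)\coloneqq-\frac{\lambda^2}{\sigma l^2}\,d(-l^2,\lambda).\]
Every $\xi\in Y$ with $\LL(\lambda_0)\xi\in\R\eta$ is a multiple of $\xi_{\lambda_0}$.
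\end{lemma}
\begin{proof}
For $\theta=\sin lx$ we have $v=-l^{-1}\cos lx$ on the top. Take $u=\lambda l^{-1}\beta^{-l^2,\lambda}(y)\cos lx$. Then $\phi\coloneqq u+\psi_y^\lambda v$ vanishes on $\partial\Omega_h$, and \eqref{eq:linear} holds with $t=s(\lambda)$.

For the second claim let $\lambda=\lambda_0$, and let $u_k(y)$ be the coefficient of $\cos k\nu x$ in $u$. By \eqref{eq:linear_in},
\[u_k''+\big(\gamma'(\psi^\lambda)-(k\nu)^2\big)u_k=0,\qquad u_k(-h)=0.\]
Since $u_0(0)=\langle u\rangle=0$, (A1) gives $u_0=0$. For $k\notin\{0,k_0\}$, equation \eqref{eq:linear_top} gives
\[u_k'(0)+\big(-\sigma\lambda^{-2}(k\nu)^2+\lambda^{-1}\gamma(0)-\lambda^{-2}g\big)u_k(0)=0.\]
If $u_k(0)\ne0$, division by $u_k(0)$ yields $d(-(k\nu)^2,\lambda_0)=0$, contrary to (A2). So $u_k(0)=u_k'(0)=0$, whence $u_k=0$. Thus $u$ is a multiple of $\beta^{-l^2,\lambda_0}(y)\cos lx$, and $u$ determines $\xi$.
\end{proof}

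\subsection{Change of index}
An invertible linear operator of the form identity minus compact has the Leray--Schauder index $(-1)^n$, where $n$ is the number of its negative eigenvalues, counted with algebraic multiplicity. The index is multiplicative and locally constant.

\begin{proposition}\label{prop:index}
For $\lambda\ne\lambda_0$ close to $\lambda_0$, the operator $\LL(\lambda)$ is invertible, and its index takes different values on the two sides of $\lambda_0$.
\end{proposition}
\begin{proof}
Let $\Lambda(\theta,\phi)\coloneqq2\langle\theta\sin lx\rangle$ and $\B(\lambda)\coloneqq\LL(\lambda)+\Lambda(\cdot)\eta$. Since $\Lambda(\xi_\lambda)=1$, we have $\B(\lambda)\xi_\lambda=(1+s(\lambda))\eta$. By Lemma \ref{lma:kernel}, the kernel of $\B(\lambda_0)$ lies in $\R\xi_{\lambda_0}$, and it is trivial because $s(\lambda_0)=0$. So $\B(\lambda)$ is invertible near $\lambda_0$, with constant index. Now
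\[\LL(\lambda)=\B(\lambda)\Big(\Id-\frac{\Lambda(\cdot)}{1+s(\lambda)}\,\xi_\lambda\Big).\]
The second factor is the identity on $\ker\Lambda$ and multiplies $\xi_\lambda$ by $s(\lambda)/(1+s(\lambda))$. Hence $\LL(\lambda)$ is invertible if $s(\lambda)\ne0$, with $\ind\LL(\lambda)=\ind\B(\lambda_0)\cdot\sgn s(\lambda)$. It remains to use (A3).
\end{proof}

\section{A priori bounds}\label{sec:Bounds}
The estimates concern the harmonic function $\tau\coloneqq\log K$. We begin with a consequence of Koebe's distortion inequality \cite[Prop.~1.2]{Pommerenke}, which says that an injective holomorphic function $f$ on the unit disc satisfies
\begin{equation}\label{eq:Koebe}
\Big|(1-|\zeta|^2)\frac{f''(\zeta)}{f'(\zeta)}-2\bar\zeta\Big|\le4.
\end{equation}

\begin{lemma}\label{lma:Koebe}
If $(\lambda,\xi)\in\U$ and $-h\le y<0$, then
\[|\tau_x|\le\frac4{|y|},\qquad-\tau_y\le\frac1{|y|}+\frac3h,\qquad\tau\ge\log\frac{|y|}h-3-\frac{4L}h.\]
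\end{lemma}
\begin{proof}
By Lemma \ref{lma:waves}(i), we may apply \eqref{eq:Koebe} to $f(\zeta)=H(x-ih+ih\zeta)$ at $\zeta=r\coloneqq1-|y|/h$, where $f''/f'=h(\tau_y+i\tau_x)$. This gives
\[h|\tau_x|\le\frac4{1-r^2},\qquad-h\tau_y\le\frac{4-2r}{1-r^2}=\frac1{1-r}+\frac3{1+r},\]
and the first two claims follow. On the bottom $K=H'$ has mean $1$, so $\tau$ has a zero there, and thus $\tau(\cdot,-h)\ge-4L/h$. Integrating the second inequality upwards gives the third.
\end{proof}

\begin{proposition}\label{prop:bounds}
Let $0<\delta<1$ and $N>0$. The solutions $(\lambda,\xi)\in\U$ of \eqref{eq:fixed} with
\[|\lambda|+\|w\|_{C^{0,\delta}_\per(\R)}+\|\gamma(\Psi)\|_{L^1(\Omega_w^*)}\le N\]
form a bounded subset of $\R\times Y$.
\end{proposition}
\begin{proof}
We write $c$ for positive constants depending only on $\delta$, $N$ and the fixed data. By \eqref{eq:H_of_w}, \eqref{eq:Privalov} and Cauchy's estimate on a disc of radius $|y|$,
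\begin{equation}\label{eq:Cauchy}
K(x,y)\le c|y|^{\delta-1},\qquad-h\le y<0.
\end{equation}
Put $b\coloneqq\psi_y(\cdot,0)^2/(2\sigma)\ge0$. By the Cauchy--Riemann equations and \eqref{eq:Bernoulli}, the harmonic function $\tau_y$ has the boundary values
\begin{equation}\label{eq:tau_y}
\tau_y=-\theta'=\frac{Q-gw}\sigma K-\frac bK\quad\text{on the top},\qquad\tau_y=0\quad\text{on the bottom}.
\end{equation}

\emph{Step 1: $|Q|\le c$.} From \eqref{eq:Q} and $w>-h$ we get $Q\ge-gh$. For the upper bound, note that $\|\gamma(\psi)K^2\|_{L^1}\le N$ by a change of variables. So $\Delta\phi=\gamma(\psi^\lambda)-\gamma(\psi)K^2$ is bounded in $L^1$, and \eqref{eq:elliptic} and the linear growth of $\gamma$ give
\begin{equation}\label{eq:L4}
\|\phi\|_{L^4}+\|\gamma(\psi)\|_{L^4}\le c.
\end{equation}
As $K\le c$ for $y\le-h/2$ by \eqref{eq:Cauchy}, the estimate \eqref{eq:elliptic_local} shows that $|\psi_y|\le c$ on the bottom.

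This bound is carried to the top by the balance of vertical momentum. Let $W\coloneqq\psi_y+i\psi_x$ and $\Gamma(t)\coloneqq\int_0^t\gamma$. Since $\partial_y-i\partial_x$ annihilates holomorphic functions, \eqref{eq:Poisson} gives
\[(\partial_y-i\partial_x)\frac{W^2}{2H'}=\frac{W\Delta\psi}{H'}=-\gamma(\psi)W\overline{H'}=-(\partial_y+i\partial_x)\big(\Gamma(\psi)\overline{H'}\big).\]
Hence $W^2/(2H')+\Gamma(\psi)\overline{H'}$ has the same mean on the top and on the bottom. Taking real parts, and using that $K\ge1/c$ on the bottom by Lemma \ref{lma:Koebe}, we find
\[\Big\langle\frac{\psi_y^2\cos\theta}{2K}\Big\rangle=\Big\langle\frac{\psi_y^2}{2K}(\cdot,-h)\Big\rangle+\Gamma(-m(\lambda))\le c.\]
Now multiply \eqref{eq:Bernoulli} by $\cos\theta$ and take the mean. We have $\langle\theta'\cos\theta\rangle=0$ and $\langle K\cos\theta\rangle=1$. By Green's formula, $L\langle(w+h)K\cos\theta\rangle$ is the area $|\Omega_w^*|$, which is at most $L(h+\max w)$. Therefore
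\[Q=\Big\langle\frac{\psi_y^2\cos\theta}{2K}\Big\rangle+g\Big(\frac{|\Omega_w^*|}L-h\Big)\le c.\]

\emph{Step 2: $K\le c$.} Let $M=K(x_1,0)$ be the maximum of $K$ on the top; note that $M\ge\langle H'\rangle=1$. By \eqref{eq:tau_y} and the maximum principle, $\tau_y\le cM$ in $\Omega_h$. Together with \eqref{eq:Cauchy}, this gives
\[\log M=\tau(x_1,0)\le\tau(x_1,-h/M)+c\le(1-\delta)\log M+c.\]
So $M\le c$, and $K\le c$ everywhere by reflection and the maximum modulus principle in $\Omega_{2h}$. By \eqref{eq:L4} and \eqref{eq:elliptic}, $\phi$ is now bounded in $C^{1,1/2}$, and hence $b$ is bounded in $C^{0,1/2}$.

\emph{Step 3: $K\ge1/c$ on the top.} Let $\varepsilon=K(x_0,0)$ be the minimum of $K$ on the top; we may assume that $\varepsilon\le h/2$. We shall see that if $\varepsilon$ is small, then so is $b(x_0)$, and that $K$ then grows too slowly beneath $x_0$ to comply with Lemma \ref{lma:Koebe}.

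The harmonic function $B\coloneqq\langle b\rangle(1+y/h)+\Imag E\Pro b$ equals $b$ on the top and $0$ on the bottom, and it is bounded in $C^{0,1/2}$ by \eqref{eq:Privalov}. From \eqref{eq:tau_y}, using $\langle\theta'\rangle=0$ and the maximum principle, we obtain
\begin{equation}\label{eq:two_sided}
\langle b/K\rangle\le c,\qquad-c-B/\varepsilon\le\tau_y\le c\quad\text{in }\Omega_h.
\end{equation}
For $0\le r\le h/2$ put $t\coloneqq\varepsilon+r$ and follow the polygonal path
\[(x_0,0)\to(x_0,-\varepsilon)\to(x_0,-t)\to(x_0+r,-t)\to(x_0+r,0).\]
On the first and last segments, $\tau$ increases by at most $c$, by \eqref{eq:two_sided}. On the second and third, it increases by at most $\log(t/\varepsilon)+3$ and $4$, by Lemma \ref{lma:Koebe}. Thus $K(x_0+r,0)\le c(\varepsilon+r)$, and consequently
\begin{equation}\label{eq:b_small}
b(x_0)\log\Big(1+\frac h{2\varepsilon}\Big)\le\int_0^{h/2}\frac{b(x_0+r)+c\sqrt r}{\varepsilon+r}\,dr\le c\langle b/K\rangle+c\le c.
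\end{equation}
On the other hand, for $1\le T\le h/\varepsilon$, the lower bound for $\tau$ in Lemma \ref{lma:Koebe} and \eqref{eq:two_sided} yield
\[\log T-c\le\tau(x_0,-T\varepsilon)-\tau(x_0,0)\le T\big(c\varepsilon+b(x_0)+c\sqrt{T\varepsilon}\big).\]
Fix $T$ so that the left-hand side equals $1$. By \eqref{eq:b_small}, the right-hand side tends to $0$ with $\varepsilon$, uniformly over the solutions considered. Hence $\varepsilon\ge1/c$.

By \eqref{eq:tau_y}, the three steps bound $\theta'$. Since $\theta(0)=0$, both $\theta$ and $\phi$ are bounded in $C^1$.
\end{proof}

\section{Global bifurcation}\label{sec:Global}
We use Rabinowitz' theorem \cite{Rabinowitz71} in the following form; see \cite[Thm.~II.3.3]{Kielhoefer}, where the change of index is expressed as an odd crossing number.

\begin{theorem}\label{thm:Rabinowitz}
Let $Y$ be a real Banach space. Let $\M\colon\R\times Y\to Y$ be continuous, take bounded sets to relatively compact sets, vanish on $\R\times\{0\}$, and have a continuous partial derivative $\M_\xi$. Suppose that $\Id-\M_\xi(\lambda,0)$ is invertible for $\lambda\ne\lambda_0$ near $\lambda_0$, with different indices on the two sides of $\lambda_0$. Then $(\lambda_0,0)$ lies in the closure of $\{(\lambda,\xi):\M(\lambda,\xi)=\xi\ne0\}$, and its connected component $\D$ in this closure is unbounded or contains some $(\lambda_1,0)$ with $\lambda_1\ne\lambda_0$.
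\end{theorem}

We come to the main result.

\begin{theorem}\label{thm:Global}
Let $\lambda_0\ne0$ satisfy \textup{(A1)--(A3)}. Then $(\lambda_0,0,0)$ lies in the closure in $\R\times X$ of the set of nontrivial waves, and its connected component $\mathcal C$ in this closure has at least one of the following properties.
\begin{enumerate}[label=(\Roman*)]
\item There are waves $(\lambda_n,w_n,\phi_n)\in\mathcal C$, with stream functions $\Psi_n$, such that
\begin{enumerate}[label=(\alph*)]
\item $|\lambda_n|\to\infty$, or
\item $\|w_n\|_{C^{0,\delta}_\per(\R)}\to\infty$ for every $\delta\in(0,1]$, or
\item $\|\gamma(\Psi_n)\|_{L^p(\Omega_{w_n}^*)}\to\infty$ for every $p\ge1$.
\end{enumerate}
\item There is $\lambda_1\ne\lambda_0$ with $(\lambda_1,0,0)\in\mathcal C$.
\item For some $(\lambda,w,\phi)\in\mathcal C$, the curve $x\mapsto(x+\Ch w(x),w(x)+h)$ is not injective.
\end{enumerate}
\end{theorem}
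\begin{proof}
By Lemma \ref{lma:compact} and Proposition \ref{prop:index}, Theorem \ref{thm:Rabinowitz} provides a continuum $\D$ of solutions of \eqref{eq:fixed}. Let $Z$ be the closure of $\D\cap\U$, and let $\D_0$ be the component of $(\lambda_0,0)$ in $Z$. As $\U$ is open, every point of $Z$ is a limit of solutions in $\U$ with $\xi\ne0$, and $J$ maps these to nontrivial waves by Lemma \ref{lma:waves}. Since $J$ is continuous, the first claim follows, and $J(\D_0)\subset\mathcal C$. If $\D_0\not\subset\U$, then (III) holds. Assume from now on that $\D_0\subset\U$.

Suppose that $\D_0$ contains a sequence whose norms tend to infinity, and that no subsequence satisfies (a) or (b). Along a subsequence, $\lambda_n$ is then bounded and $w_n$ is bounded in $C^{0,\delta}$ for some $\delta\in(0,1)$. Along it, Proposition \ref{prop:bounds} forces $\|\gamma(\Psi_n)\|_{L^1(\Omega_{w_n}^*)}\to\infty$. The areas $|\Omega_{w_n}^*|$ are bounded, so Hölder's inequality gives (c).

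Finally, suppose that $\D_0$ is bounded. By Lemma \ref{lma:compact}, $Z$ is locally compact and $\D_0$ is compact. A compact component of a locally compact Hausdorff space has a neighbourhood basis of compact open sets (Šura-Bura's theorem, \cite[Ch.~13, Appendix]{Remmert}). So $\D_0\subset\mathcal N\subset Z\cap\U$ for some compact set $\mathcal N$ which is open in $Z$. Because $Z\cap\U=\D\cap\U$, the set $\mathcal N$ is both open and closed in $\D$. Hence $\D=\mathcal N\subset Z$, that is, $\D=\D_0$. Now Theorem \ref{thm:Rabinowitz} gives (II).
\end{proof}

\begin{remark}
Theorem \ref{thm:Global} contains \cite[Thm.~6.2]{WW21}. The hypotheses there are (A1), (A2) and $d_\lambda(-(k_0\nu)^2,\lambda_0)\ne0$, with $\gamma\in C^{2,1}_{\mathrm{loc}}(\R)$ and $\gamma'$ bounded, and they imply (A3). By Remark \ref{rem:comparison}, the component considered there contains $\mathcal C$. Hence (I), (II) and (III) imply its alternatives (i), (ii) and (iv), respectively.
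\end{remark}

\begin{remark}
The estimates in \cite{WW21} assume a positive lower bound for $K$ on the top, and the remaining case is assigned to alternative (iii). If one accepts $\inf K=0$ as an alternative, then Step 3 above can be omitted. However, (iii) also asserts convergence of the elevations in $C^{1,\alpha}$, which does not follow from estimates that depend on this lower bound. Step 3 settles that point by making the alternative unnecessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alinhac89}
S.~Alinhac, \emph{Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

\bibitem{ASW16}
D.~M. Ambrose, W.~A. Strauss, and J.~D. Wright, \emph{Global bifurcation theory for periodic traveling interfacial gravity-capillary waves}, Ann. Inst. H. Poincaré Anal. Non Linéaire \textbf{33} (2016), 1081--1101.

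\bibitem{ChenLi91}
W.~Chen and C.~Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem{CLH23}
D.~Clamond, J.~Labarbe, and D.~Henry, \emph{Recovery of steady rotational wave profiles from pressure measurements at the bed}, arXiv:2302.08404.

\bibitem{ConsStr04}
A.~Constantin and W.~Strauss, \emph{Exact steady periodic water waves with vorticity}, Comm. Pure Appl. Math. \textbf{57} (2004), 481--527.

\bibitem{CSV16}
A.~Constantin, W.~Strauss, and E.~V\u{a}rv\u{a}ruc\u{a}, \emph{Global bifurcation of steady gravity water waves with critical layers}, Acta Math. \textbf{217} (2016), 195--262.

\bibitem{CV11}
A.~Constantin and E.~V\u{a}rv\u{a}ruc\u{a}, \emph{Steady periodic water waves with constant vorticity: regularity and local bifurcation}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 33--67.

\bibitem{deBoeck14}
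P.~de~Boeck, \emph{Global bifurcation for steady finite-depth capillary-gravity waves with constant vorticity}, arXiv:1404.5608.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Kielhoefer}
H.~Kielhöfer, \emph{Bifurcation theory}, second ed., Applied Mathematical Sciences, vol. 156, Springer, New York, 2012.

\bibitem{Lannes05}
D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. \textbf{18} (2005), 605--654.

\bibitem{LeviCivita25}
T.~Levi-Civita, \emph{Détermination rigoureuse des ondes permanentes d'ampleur finie}, Math. Ann. \textbf{93} (1925), 264--314.

\bibitem{OkamotoShoji94}
H.~Okamoto and M.~Sh\={o}ji, \emph{Remarks on the bifurcation of two dimensional capillary-gravity waves of finite depth}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 611--640.

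\bibitem{Pommerenke}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Grundlehren der mathematischen Wissenschaften, vol. 299, Springer, Berlin, 1992.

\bibitem{Rabinowitz71}
P.~H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. \textbf{7} (1971), 487--513.

\bibitem{Remmert}
R.~Remmert, \emph{Classical topics in complex function theory}, Graduate Texts in Mathematics, vol. 172, Springer, New York, 1998.

\bibitem{WW21}
E.~Wahlén and J.~Weber, \emph{Global bifurcation of capillary-gravity water waves with overhanging profiles and arbitrary vorticity}, arXiv:2109.06070. Statements and numbering refer to the version of September 2021.

\bibitem{WW24}
E.~Wahlén and J.~Weber, \emph{Large-amplitude steady gravity water waves with general vorticity and critical layers}, Duke Math. J. \textbf{173} (2024); arXiv:2204.10071.

\bibitem{ZZZ26}
Y.~Zhang, X.~Zhang, and J.~Zhu, \emph{Global bifurcation of rotating capillary waves on a two-dimensional drop with vorticity}, arXiv:2612.40410.

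\end{thebibliography}

\end{document}
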